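\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}
\title[Nonnegativity of $M_{C1}(m,n)$ and $M_{C5}(m,n)$]{A short proof of the
nonnegativity of $M_{C1}(m,n)$ and $M_{C5}(m,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garvan and Jennings-Shaffer conjectured that the coefficients $M_{C1}(m,n)$ and
$M_{C5}(m,n)$ of two spt-crank-type functions are never negative. Jang and Kim
confirmed this for fixed $m$ and large $n$, and He and Liu settled the conjecture
by lattice point estimates and a computer verification. We give a short proof
that treats both functions together. Each coefficient is a signed sum of values
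of the partition function, indexed by pairs $(a,b)$ of positive integers. For
$M_{C5}$ all the negative terms cancel. For $M_{C1}$ a surviving negative term at
$(a,b)$ is dominated by the positive term at $(a-1,b-3)$. The proof uses no
analytic estimate, no computation and no earlier positivity theorem.
\end{abstract}

\maketitle

\section{Introduction}

Write $p(n)$ for the number of partitions of $n$, with $p(0)=1$, and put $p(x)=0$
whenever $x$ is not a nonnegative integer. In the usual notation
\[
(x;q)_{n}:=\prod_{j=0}^{n-1}(1-xq^{j}),\qquad
(x,y;q)_{n}:=(x;q)_{n}(y;q)_{n}\qquad(0\leq n\leq\infty),
\]
we have $\sum_{n\geq0}p(n)q^{n}=1/(q;q)_{\infty}$. All series below are formal
power series in $q$, and $\mathbb{N}=\{1,2,\dots\}$.

Dyson's rank \cite{D} and the Andrews--Garvan crank \cite{AG} account for
Ramanujan's congruences for $p(n)$. Andrews \cite{A} found similar congruences
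for the smallest parts function $\mathrm{spt}(n)$. Andrews, Garvan and Liang
\cite{AGL} explained two of them by means of the spt-crank, whose generating
function is
\[
\sum_{n\geq1}\sum_{m\in\mathbb{Z}}N_{S}(m,n)z^{m}q^{n}
=\sum_{n\geq1}\frac{q^{n}(q^{n+1};q)_{\infty}}{(zq^{n},z^{-1}q^{n};q)_{\infty}}.
\]
They also proved that $N_{S}(m,n)\geq0$. Dyson \cite{D2} gave a second proof, and
Chen, Ji and Zang \cite{CJZ} found objects that $N_{S}(m,n)$ counts.

Garvan and Jennings-Shaffer \cite{GJ} attached series of the same kind to several
of Slater's Bailey pairs \cite{S}. For $X\in\{C1,C5\}$ their definition reads
\begin{equation}
\sum_{n\geq1}\sum_{m\in\mathbb{Z}}M_{X}(m,n)z^{m}q^{n}
:=\frac{(q;q^{2})_{\infty}(q;q)_{\infty}}{(z,z^{-1};q)_{\infty}}
\sum_{n\geq1}(z,z^{-1};q)_{n}\,q^{n}\beta_{n}^{X},\label{eq:def}
\end{equation}
where
\[
\beta_{n}^{C1}:=\frac{1}{(q;q^{2})_{n}(q;q)_{n}},\qquad
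\beta_{n}^{C5}:=\frac{q^{n(n-1)/2}}{(q;q^{2})_{n}(q;q)_{n}}.
\]
Numerical evidence led them to the following statement.

\begin{conjecture}\label{conj}
The inequalities $M_{C1}(m,n)\geq0$ and $M_{C5}(m,n)\geq0$ hold for every
$m\in\mathbb{Z}$ and every $n\in\mathbb{N}$.
\end{conjecture}

Jang and Kim \cite{JK} expressed the coefficient of $z^{m}$ in \eqref{eq:def}
through Lambert series and obtained positivity for fixed $m$ and large $n$ by the
circle method. He and Liu \cite{HL} proved the full conjecture from the same
series. They handle $M_{C5}$ by comparing four sets of factorizations. For
$M_{C1}$ they combine three arguments: estimates for the number of lattice points
in two curved regions, based on Jarn\'{\i}k's theorem; a rearrangement of a
truncated series for $n\leq20|m|$; and a computer check of the remaining cases,
in which $|m|\leq120$.

Existing results offer a second route to $M_{C1}$. By \cite[Corollary 2.10]{GJ},
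the difference $M_{C1}(m,n)-M_{C5}(m,n)$ equals $N_{S}(m,n/2)$ for even $n$ and
vanishes for odd $n$. The conjecture therefore follows from the result of He and
Liu on $M_{C5}$ together with the theorem $N_{S}(m,n)\geq0$. This route rests on
two positivity theorems with separate proofs. We shall use neither of them, and
the only inequality for partitions that we need is $p(x)\leq p(x+1)$.

Our proof has two steps. Fix an integer $m\geq0$ and put
\[
k:=3\quad\text{if }X=C1,\qquad k:=1\quad\text{if }X=C5.
\]
Let $P:=P_{1}\cup P_{2}$ and $Q:=Q_{1}\cup Q_{2}$, where
\begin{align*}
P_{1} & :=\{(a,b)\in\mathbb{N}^{2}:a\text{ odd},\ b>a/2+m\},\\
P_{2} & :=\{(a,b)\in\mathbb{N}^{2}:a\text{ even},\ b\text{ odd},\ b>ka+2m\},\\
Q_{1} & :=\{(a,b)\in\mathbb{N}^{2}:b\text{ odd},\ b>2a+2m\},\\
Q_{2} & :=\{(a,b)\in\mathbb{N}^{2}:a\text{ odd},\ b\text{ even},\ b>ka+2m\}.
\end{align*}
The first step is to expand the geometric series in the formula of Jang and Kim.

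\begin{thm}\label{t1}
For every $n\in\mathbb{N}$,
\begin{equation}
M_{X}(\pm m,n)=\sum_{(a,b)\in P\setminus Q}p\Bigl(\frac{n-ab}{2}\Bigr)
-\sum_{(a,b)\in Q\setminus P}p\Bigl(\frac{n-ab}{2}\Bigr).\label{eq:main}
\end{equation}
\end{thm}

The second step matches each negative term with a positive one.

\begin{thm}\label{t2}
If $X=C5$, then $Q\setminus P$ is empty. If $X=C1$ and $(a,b)\in Q\setminus P$,
then $a$ is even, $b$ is odd, and $(a-1,b-3)\in P\setminus Q$.
\end{thm}

The monotonicity of $p$ then gives the theorem of He and Liu.

\begin{thm}\label{t3}
Both inequalities of Conjecture \ref{conj} hold.
\end{thm}

The idea of reading the Lambert series as counts of factorizations with parity
conditions, and of cancelling by set inclusion, comes from \cite{HL}. For
$M_{C5}$ our argument is a condensed form of the one given there. The new
ingredient is the translation $(a,b)\mapsto(a-1,b-3)$, which replaces all three
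arguments of \cite{HL} for $M_{C1}$.

Section \ref{sec:aux} rederives the formula of Jang and Kim from Bailey's lemma,
so that the paper depends only on classical identities. Theorems \ref{t1} and
\ref{t2} are proved in Section \ref{sec:steps}, and Theorem \ref{t3} in Section
\ref{sec:final}.

\section{Auxiliary results}\label{sec:aux}

Two sequences $(\alpha_{n})_{n\geq0}$ and $(\beta_{n})_{n\geq0}$ in
$\mathbb{Z}[[q]]$ form a Bailey pair relative to $(1,q)$ if
\[
\beta_{n}=\sum_{r=0}^{n}\frac{\alpha_{r}}{(q;q)_{n-r}(q;q)_{n+r}}\qquad(n\geq0).
\]
We need the following standard limiting case of Bailey's lemma, in which the two
free parameters are $z$ and $z^{-1}$.

\begin{lem}[{Bailey; see \cite[Chapter 3]{A2}}]\label{bailey}
Every Bailey pair relative to $(1,q)$ satisfies
\[
\sum_{n\geq0}(z,z^{-1};q)_{n}\,q^{n}\beta_{n}
=\frac{(z,z^{-1};q)_{\infty}}{(q;q)_{\infty}^{2}}
\sum_{r\geq0}\frac{q^{r}\alpha_{r}}{(1-zq^{r})(1-z^{-1}q^{r})}.
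\]
\end{lem}

The pairs that we use all have $\alpha_{0}=\beta_{0}=1$. Slater's pairs
$(\alpha^{X},\beta^{X})$ \cite{S}, as listed in \cite[Section 2]{GJ}, have
\[
\alpha_{2a-1}^{X}=0,\qquad
\alpha_{2a}^{X}=(-1)^{a}q^{ka^{2}-a}(1+q^{2a})\qquad(a\geq1),
\]
and the unit pair \cite[Chapter 3]{A2} has
\[
\alpha_{r}=(-1)^{r}q^{r(r-1)/2}(1+q^{r}),\qquad\beta_{r}=0\qquad(r\geq1).
\]

\begin{lem}[{Jang and Kim \cite[(2.1), (2.2)]{JK}}]\label{lambert}
For $m\geq0$,
\begin{equation}
(q^{2};q^{2})_{\infty}\sum_{n\geq1}M_{X}(\pm m,n)q^{n}
=\sum_{r\geq1}\frac{(-1)^{r-1}q^{r(r+1)/2+mr}}{1-q^{r}}
+\sum_{a\geq1}\frac{(-1)^{a}q^{a(ka+2m+1)}}{1-q^{2a}}.\label{eq:lambert}
\end{equation}
\end{lem}

\begin{proof}
Subtract the unit pair from $(\alpha^{X},\beta^{X})$. The result is a Bailey pair
whose terms of index $0$ vanish. Since
$(q;q^{2})_{\infty}/(q;q)_{\infty}=1/(q^{2};q^{2})_{\infty}$, Lemma \ref{bailey}
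for this pair shows that $(q^{2};q^{2})_{\infty}$ times the series \eqref{eq:def}
is
\[
\sum_{r\geq1}\frac{(-1)^{r-1}q^{r(r+1)/2}(1+q^{r})}{(1-zq^{r})(1-z^{-1}q^{r})}
+\sum_{a\geq1}\frac{(-1)^{a}q^{ka^{2}+a}(1+q^{2a})}{(1-zq^{2a})(1-z^{-1}q^{2a})}.
\]
Now take the coefficient of $z^{\pm m}$, using the fact that its coefficient in
$1/\bigl((1-zx)(1-z^{-1}x)\bigr)$ is $x^{m}/(1-x^{2})$.
\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}\label{sec:steps}

\begin{proof}[Proof of Theorem \ref{t1}]
Expand each term on the right of \eqref{eq:lambert} as a geometric series in
monomials $q^{ab}$. In the first sum, the term with $r=a$ odd and the term with
$r=2a$ are, respectively,
\[
\sum_{b\geq(a+1)/2+m}q^{ab}\qquad\text{and}\qquad
-\sum_{\substack{b\geq2a+2m+1\\ b\text{ odd}}}q^{ab}.
\]
These give the points of $P_{1}$ with sign $+$ and those of $Q_{1}$ with sign
$-$. Because $k$ is odd, the term of index $a$ in the second sum is
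\[
(-1)^{a}\sum_{\substack{b\geq ka+2m+1\\ a+b\text{ odd}}}q^{ab}.
\]
This gives $P_{2}$ with sign $+$ and $Q_{2}$ with sign $-$. By parity, $P_{1}$ is
disjoint from $P_{2}$ and $Q_{1}$ is disjoint from $Q_{2}$. Hence the right side
of \eqref{eq:lambert} equals
\[
\sum_{(a,b)\in P}q^{ab}-\sum_{(a,b)\in Q}q^{ab}.
\]
Cancel the points of $P\cap Q$, multiply by
$1/(q^{2};q^{2})_{\infty}=\sum_{j\geq0}p(j)q^{2j}$, and take the coefficient of
$q^{n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $(a,b)\in Q\setminus P$. Every point of $Q$ has $b>a+2m$, so it lies in
$P_{1}$ if $a$ is odd. Thus $a$ is even, and $(a,b)$ lies in $Q_{1}$ but not in
$P_{2}$. This means that $b$ is odd and
\[
2a+2m<b\leq ka+2m,
\]
which is impossible if $k=1$. If $k=3$, then $a':=a-1$ is odd and positive,
$b':=b-3$ is even, and
\[
2a'+2m\leq b'\leq3a'+2m.
\]
The lower bound puts $(a',b')$ in $P_{1}$. The parity of $b'$ excludes it from
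$Q_{1}$, and the upper bound excludes it from $Q_{2}$.
\end{proof}

\section{Proof of Theorem \ref{t3}}\label{sec:final}

For $X=C5$, the second sum in \eqref{eq:main} is empty by Theorem \ref{t2}, so
$M_{C5}(\pm m,n)\geq0$.

For $X=C1$, the same theorem shows that $(a,b)\mapsto(a-1,b-3)$ is an injection
of $Q\setminus P$ into $P\setminus Q$ which lowers the product $ab$ by a positive
even integer. Adjoining a part $1$ to a partition shows that $p(x)\leq p(x+1)$
for all $x$. Therefore
\[
p\Bigl(\frac{n-ab}{2}\Bigr)\leq p\Bigl(\frac{n-(a-1)(b-3)}{2}\Bigr)
\qquad\text{for }(a,b)\in Q\setminus P.
\]
The second sum in \eqref{eq:main} is thus at most the first, and
$M_{C1}(\pm m,n)\geq0$. As $m\geq0$ and $n\in\mathbb{N}$ were arbitrary, the
theorem follows. \qed

\begin{rem}
Garvan and Jennings-Shaffer \cite{GJ} also asked for combinatorial
interpretations that make the nonnegativity evident, and the proof supplies one.
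By \eqref{eq:main}, $M_{C5}(\pm m,n)$ is the number of triples $(a,b,\lambda)$ in
which $(a,b)\in P\setminus Q$ and $\lambda$ is a partition of $(n-ab)/2$. For
$X=C1$, the image of our injection consists of the points with $a$ odd, $b$ even
and $2a\leq b-2m\leq3a$. For $h\in\mathbb{N}$, the difference $p(x)-p(x-h)$
counts the partitions of $x$ with fewer than $h$ ones. So $M_{C1}(\pm m,n)$
counts the corresponding triples for $k=3$, subject to the condition that
$\lambda$ has fewer than $(3a+b+3)/2$ ones whenever $(a,b)$ lies in this image.
\end{rem}

\begin{thebibliography}{99}

\bibitem{A2} G.E. Andrews, \emph{$q$-Series: Their Development and Application in
Analysis, Number Theory, Combinatorics, Physics, and Computer Algebra}, CBMS
Regional Conf. Ser. in Math. 66, Amer. Math. Soc., Providence, RI, 1986.

\bibitem{A} G.E. Andrews, The number of smallest parts in the partitions of $n$,
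\emph{J. Reine Angew. Math.} 624 (2008), 133--142.

\bibitem{AG} G.E. Andrews and F.G. Garvan, Dyson's crank of a partition,
\emph{Bull. Amer. Math. Soc. (N.S.)} 18 (1988), 167--171.

\bibitem{AGL} G.E. Andrews, F.G. Garvan and J. Liang, Combinatorial
interpretations of congruences for the spt-function, \emph{Ramanujan J.} 29
(2012), 321--338.

\bibitem{CJZ} W.Y.C. Chen, K.Q. Ji and W.J.T. Zang, The spt-crank for ordinary
partitions, \emph{J. Reine Angew. Math.} 711 (2016), 231--249; arXiv:1308.3012.

\bibitem{D} F.J. Dyson, Some guesses in the theory of partitions, \emph{Eureka} 8
(1944), 10--15.

\bibitem{D2} F.J. Dyson, Partitions and the grand canonical ensemble,
\emph{Ramanujan J.} 29 (2012), 423--429.

\bibitem{GJ} F.G. Garvan and C. Jennings-Shaffer, Exotic Bailey--Slater
spt-functions II: Hecke--Rogers-type double sums and Bailey pairs from groups A,
C, E, \emph{Adv. Math.} 299 (2016), 605--639; arXiv:1501.06843.

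\bibitem{HL} B. He and S. Liu, Proof of a conjecture of Garvan and
Jennings-Shaffer on the nonnegativity of $M_{C1}(m,n)$ and $M_{C5}(m,n)$,
arXiv:2509.12561 (2025).

\bibitem{JK} M.-J. Jang and B. Kim, On spt-crank-type functions,
\emph{Ramanujan J.} 45 (2018), 211--225; arXiv:1603.05608.

\bibitem{S} L.J. Slater, A new proof of Rogers's transformations of infinite
series, \emph{Proc. London Math. Soc. (2)} 53 (1951), 460--475.

\end{thebibliography}

\end{document}
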